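# Kapranov modules of Lie pairs from the flow of a spray

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Laurent-Gengoux, Stiénon and Xu that the quotient $L/A$ of a real or complex Lie pair carries a canonical Kapranov module structure extending its Atiyah class. We pull $L$ and $A$ back to the formal neighbourhood of the zero section of $L/A$, and move the pullback of $A$ by the flow of a spray. The result is a subalgebroid complementary to the vertical vector fields, that is, a flat connection. Everything else follows by taking homogeneous components of the flatness equation.

## 1. Introduction

Let $(L,A)$ be a Lie pair over $\mathbb K=\mathbb R$ or $\mathbb C$: a Lie algebroid $L\to M$ with anchor $\rho$, and a Lie subalgebroid $A$ over the same base. Put $B=L/A$ and write $l\mapsto\bar l$ for the projection. The Bott representation of $A$ on $B$ is $a\cdot\bar l=\overline{[a,l]}$. If an $L$-connection $\nabla$ on $B$ extends this representation, its curvature $F^\nabla$ gives the *Atiyah cocycle*
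$$(a;\bar l,b)\longmapsto F^\nabla(a,l)\,b .$$
Its class in $H^1(A;B^*\otimes\operatorname{End}B)$ is the Atiyah class of the pair [7].

The following generalization of Kapranov's theorem on Kähler manifolds [8] is the main result of [1]. The definitions are recalled in §2.

**Theorem 1** (Laurent-Gengoux–Stiénon–Xu). *The bundle $B$ has a Kapranov $A$-module structure, canonical up to isomorphism, whose tensor $R_2$ is a cocycle representing the Atiyah class. If $L=A\bowtie B$ is a matched pair and $\nabla$ is a flat torsion-free $B$-connection on $B$, then the structure built from $\nabla$ satisfies $R_{k+1}=\partial^\nabla R_k$ for all $k\ge2$.*

### Previous proofs

There are two established routes.

1. **Poincaré–Birkhoff–Witt.** The proof sketched in [1] uses groupoids. The full proof [2] defines a map from $\Gamma(\operatorname{Sym}B)$ to $\mathcal U(L)/\mathcal U(L)\Gamma(A)$ recursively, proves that it is an isomorphism of coalgebras, and transports left multiplication through it.

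2. **Fedosov iteration.** Stiénon and Xu [3] choose a torsion-free connection and a contraction of a Koszul complex. They define a vector field on $L[1]\oplus B$ by a quadratic recursion and prove that its square vanishes. Its restriction to $A[1]\oplus B$ is the Kapranov structure. Batakidis and Voglaire [4] obtained this construction independently for matched pairs. Chang and Liao [5] construct the unique vertical isomorphism between the results of two choices, by extending the Koszul homotopy to a space of filtration-shifting operators.

More recently, a quasi-isomorphic structure was obtained from dg Lie algebroids in [6].

### What is new

The new contribution is the existence proof in §3, together with the closed formula (6) that it yields. Flatness holds because an automorphism of a Lie algebra sends subalgebras to subalgebras. What remains is a transversality statement, which follows from the one-line identity (5).

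The proof uses no groupoid, enveloping algebra or PBW theorem. Unlike Fedosov's method, it needs no torsion-free connection, Koszul contraction, Bianchi identity or nonlinear recursion. Independence of choices (§4) uses only Euler's identity for homogeneous polynomials. The formulas for the $R_k$ (§5) are components of the flatness equation. The real and complex cases are treated together.

Several ingredients are borrowed. Letting all of $L$ act is the viewpoint of [3]. For $M$ a point it goes back to the realization theorem of Guillemin and Sternberg [9], and §4 is the classical order-by-order uniqueness argument of that subject. Pullback algebroids are due to Higgins and Mackenzie [11]. Identity (5) is standard for sprays [12, 13]. Spray flows are used in [14] to integrate Lie algebroids locally. For $(L,A)=(TM,0)$, our flat connection is the foliation by the fibres of the geodesic exponential map; compare Emmrich and Weinstein [10].

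## 2. Definitions and precise statement

Let $C=C^\infty(M,\mathbb K)$ and
$$\mathcal O=\prod_{n\ge0}\mathcal O_n,\qquad \mathcal O_n=\Gamma(\operatorname{Sym}^nB^*).$$
Tensor products of modules are over $C$. An operator has *weight* $n$ if it maps each $\mathcal O_k$ to $\mathcal O_{k+n}$. All operators are continuous for the weight filtration, and all infinite sums below are finite in each weight.

Let $\mathcal D=\prod_{n\ge-1}\mathcal D_n$ be the Lie algebra of $\mathbb K$-linear derivations of $\mathcal O$, graded by weight. The *vertical* derivations, those vanishing on $C$, form a subalgebra $\mathcal V=\mathcal O\otimes\Gamma(B)$. Here $b\in\Gamma(B)$ acts as the contraction $\partial_b$, of weight $-1$.

Since $B$ is a direct summand of a trivial bundle, we can fix finitely many $e_i\in\Gamma(B)$ and $y^i\in\Gamma(B^*)$ with $\sum_i y^i(b)e_i=b$ for all $b$. Write $\partial_i=\partial_{e_i}$. For $X\in\mathcal V_n$ we have
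$$X=\sum_iX(y^i)\,\partial_i,\qquad \sum_i y^i[\partial_i,X]=(n+1)X. \tag{1}$$
The second formula is Euler's identity.

An $L$-connection $\nabla$ on $B$ is the same thing as a $C$-linear family of weight-zero derivations $\nabla_l$ of $\mathcal O$ extending $\rho(l)$. The correspondence is
$$[\nabla_l,\partial_b]=\partial_{\nabla_lb}. \tag{2}$$

An *action* of a Lie algebroid on $\mathcal O$ is a $C$-linear map $l\mapsto\theta_l$ from its sections to $\mathcal D$ such that $\theta_l|_C=\rho(l)$ and
$$[\theta_l,\theta_m]=\theta_{[l,m]}. \tag{3}$$
Let $\theta_l^n$ denote the component of weight $n$. Then $\theta^0$ is a connection on $B$, and all other components are vertical.

A *Kapranov $A$-module structure* on $B$ is an action of $A$ on $\mathcal O$ that preserves the filtration, that is, with $\theta^{-1}=0$. Its tensors $R_k\in\Gamma(A^*\otimes\operatorname{Sym}^kB^*\otimes B)$, for $k\ge2$, are its Taylor coefficients:
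$$\partial_{R_k(a;b_1,\dots,b_k)}=[\partial_{b_1},[\dots,[\partial_{b_k},\theta_a^{k-1}]\dots]].$$
An *isomorphism* is a filtered $C$-algebra automorphism of $\mathcal O$ intertwining two such actions. Equivalently, by transposition, it is an intertwining automorphism of the bundle of coalgebras $\operatorname{Sym}B$. This is one of the equivalent descriptions in [1]. We derive the $L_\infty[1]$ brackets from it in §6.

For a matched pair, $L=A\oplus B$ with both summands subalgebroids, and the covariant differential is
$$\begin{aligned}(\partial^\nabla R_k)(a;b,b_1,\dots,b_k)={}&\nabla_b\big(R_k(a;b_1,\dots,b_k)\big)-R_k(\operatorname{pr}_A[b,a];b_1,\dots,b_k)\\&-\sum_{p=1}^kR_k(a;b_1,\dots,\nabla_bb_p,\dots,b_k).\end{aligned}$$

**Definition.** A *realization* of $(L,A)$ is an action $\theta$ of $L$ on $\mathcal O$ with $\theta_l^{-1}=-\partial_{\bar l}$ for all $l$.

Let $G$ be the group of $C$-algebra automorphisms of $\mathcal O$ of the form $\mathrm{id}+(\text{terms of positive weight})$. It acts on realizations by conjugation.

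**Theorem 2.** *Let $(L,A)$ be a Lie pair.*

**(a)** *For each splitting $j:B\to L$ and each $L$-connection $\nabla$ on $B$, there is exactly one realization satisfying*
$$\sum_i y^i\,\theta_{je_i}=\sum_i y^i\,(\nabla_{je_i}-\partial_i). \tag{N}$$

**(b)** *Any two realizations are conjugate by a unique element of $G$.*

**(c)** *For any realization $\theta$, the connection $\theta^0$ extends the Bott representation, and the tensor $R_2$ of $\theta|_A$ is its Atiyah cocycle.*

**(d)** *Let $L=A\bowtie B$, let $j$ be the inclusion, and let $\nabla$ be a flat torsion-free $B$-connection on $B$, extended to $L$ by the Bott representation. Then the realization in (a) satisfies $R_{k+1}=\partial^\nabla R_k$ for all $k\ge2$.*

Since $\bar a=0$ for $a\in\Gamma(A)$, every realization restricts to a Kapranov $A$-module structure. The notion of realization involves no choices. Thus Theorem 2 implies Theorem 1.

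## 3. Existence

### The pullback algebroid

Let $\mathfrak g$ be the $\mathcal O$-module of pairs
$$\Big(X,\ \sum_\alpha f_\alpha\otimes l_\alpha\Big)\in\mathcal D\oplus\big(\mathcal O\otimes\Gamma(L)\big)\qquad\text{with}\qquad X|_C=\sum_\alpha f_\alpha\,\rho(l_\alpha).$$
It contains the elements $\hat l=(\nabla_l,1\otimes l)$, and it contains $\mathcal V$ as the pairs $(X,0)$. So the projection $\mathfrak g\to\mathcal O\otimes\Gamma(L)$ is onto, with kernel $\mathcal V$. The usual pullback bracket [11] of $(X,\sum f_\alpha\otimes l_\alpha)$ and $(Y,\sum g_\beta\otimes m_\beta)$ is
$$\Big([X,Y],\ \sum f_\alpha g_\beta\otimes[l_\alpha,m_\beta]+\sum X(g_\beta)\otimes m_\beta-\sum Y(f_\alpha)\otimes l_\alpha\Big). \tag{4}$$

We recall why this is a Lie bracket. The conditions on $X|_C$ and $Y|_C$ make (4) well defined on tensor products over $C$. It is skew and obeys the Leibniz rule, with the first component as anchor. This anchor preserves brackets, so the Jacobiator is $\mathcal O$-trilinear. Closure and the Jacobi identity can therefore be checked on the pairs $(X,1\otimes l)$, which generate $\mathfrak g$. On these pairs the bracket is componentwise, and both properties are clear.

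Giving $\Gamma(L)$ weight zero, we have $\mathfrak g=\prod_{n\ge-1}\mathfrak g_n$, and weights add under the bracket.

### The construction

Define a map $J:\mathfrak g\to\mathcal V$ of weight $-1$, and the *spray* $S\in\mathfrak g_1$, by
$$J\Big(X,\sum f_\alpha\otimes l_\alpha\Big)=\sum f_\alpha\,\partial_{\bar l_\alpha},\qquad S=\sum_i y^i\,\widehat{je_i}.$$
The kernel of $J$ consists of the pairs whose second component lies in $\mathcal O\otimes\Gamma(A)$. By (4) it is a Lie subalgebra, because $A$ is a subalgebroid.

For $X\in\mathcal V$, the second component of $[X,S]$ is $\sum_iX(y^i)\otimes je_i$. Hence, by (1),
$$JX=0,\qquad J[X,S]=X\qquad(X\in\mathcal V). \tag{5}$$

Since $\operatorname{ad}S$ raises weight, $e^{\operatorname{ad}S}$ is a well-defined automorphism of the Lie algebra $\mathfrak g$. The Leibniz rule gives $e^{\operatorname{ad}S}(f\xi)=e^{s}(f)\,e^{\operatorname{ad}S}\xi$, where $s\in\mathcal D_1$ is the first component of $S$. Therefore
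$$H=e^{\operatorname{ad}S}(\ker J)$$
is a Lie subalgebra and an $\mathcal O$-submodule of $\mathfrak g$. It is the kernel of the map $Je^{-\operatorname{ad}S}:\mathfrak g\to\mathcal V$. By (5), the restriction of this map to $\mathcal V$ is
$$T=\mathrm{id}+\sum_{p\ge2}\frac{(-1)^p}{p!}\,J(\operatorname{ad}S)^p .$$
The $p$-th term raises weight by $p-1$, so $T$ is invertible by a geometric series. Thus
$$\mathfrak g=H\oplus\mathcal V,$$
and $H$ projects isomorphically onto $\mathcal O\otimes\Gamma(L)$.

Let $(\theta_l,1\otimes l)$ be the unique element of $H$ over $1\otimes l$. Then $\theta_l$ is $C$-linear in $l$ and extends $\rho(l)$. The bracket of two such elements is $([\theta_l,\theta_m],1\otimes[l,m])$. It lies in $H$, which proves (3). Explicitly,
$$\boxed{\ \theta_l=\nabla_l-T^{-1}Je^{-\operatorname{ad}S}\,\hat l\ } \tag{6}$$
The component of weight $-1$ is $-J\hat l=-\partial_{\bar l}$. So $\theta$ is a realization.

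Finally, the Euler field $E=\sum_iy^i\partial_i$ lies in $\ker J$ and satisfies $[E,S]=S$. Hence $S-E=-e^{\operatorname{ad}S}E$ lies in $H$. Its second component is $\sum_iy^i\otimes je_i$, so its first component is $\sum_i y^i\theta_{je_i}$. This is (N), and existence in (a) is proved. ∎

## 4. Uniqueness

**Lemma.** *Let $\theta,\theta'$ be realizations that agree in weights less than $n$, where $n\ge0$. Let $c_l\in\mathcal V_n$ be the weight-$n$ component of $\theta'_l-\theta_l$, and put*
$$Y=\frac1{n+2}\sum_iy^i\,c_{je_i}\in\mathcal V_{n+1}.$$
*Then $c_l=[\partial_{\bar l},Y]$ for all $l$.*

*Proof.* Subtract the equations (3) for $\theta$ and $\theta'$, and take the component of weight $n-1$. This gives $[\partial_{\bar l},c_m]=[\partial_{\bar m},c_l]$. Using (1), we obtain
$$(n+2)[\partial_{\bar l},Y]=c_{j\bar l}+\sum_iy^i[\partial_i,c_l]=c_{j\bar l}+(n+1)c_l .$$
Taking $l\in\Gamma(A)$ shows that $c$ vanishes on $A$. Hence $c_{j\bar l}=c_l$ for every $l$, and the claim follows. ∎

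**Uniqueness in (a).** Any two realizations agree in weight $-1$. If both satisfy (N), then $Y=0$ in the lemma, so $c=0$. By induction they agree in all weights. ∎

**Proof of (b).** In the situation of the lemma,
$$e^Y\theta_l\,e^{-Y}=\theta_l+[\partial_{\bar l},Y]+(\text{terms of weight}>n).$$
This realization agrees with $\theta'$ in weights at most $n$. Starting at $n=0$ and repeating, we obtain $Y_p\in\mathcal V_p$ for $p\ge1$ such that the convergent product $\cdots e^{Y_2}e^{Y_1}\in G$ conjugates $\theta$ to $\theta'$.

For uniqueness, suppose that $\Phi\in G$ commutes with every $\theta_l$ and that $\Phi\neq\mathrm{id}$. The lowest nonzero component $X$ of $\Phi-\mathrm{id}$ is a vertical derivation of some weight $n\ge1$. In weight $n-1$, the equation $[\Phi,\theta_l]=0$ reads $[\partial_{\bar l},X]=0$. By (1), $X=0$, a contradiction. ∎

## 5. The Atiyah cocycle and the recursion

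**Proof of (c).** Write $\nabla'=\theta^0$, and let $a\in\Gamma(A)$. The components of weights $-1$ and $0$ of $[\theta_a,\theta_l]=\theta_{[a,l]}$ are
$$[\nabla'_a,\partial_{\bar l}]=\partial_{\overline{[a,l]}},\qquad [\nabla'_a,\nabla'_l]-\nabla'_{[a,l]}=[\theta_a^1,\partial_{\bar l}].$$
By (2), the first says that $\nabla'$ extends the Bott representation. Bracketing the second on the right with $\partial_b$, and using (2) again, gives
$$F^{\nabla'}(a,l)\,b=R_2(a;\bar l,b).\qquad∎$$

**Proof of (d).** Since $\nabla$ is flat and torsion-free on $B$, for $b,b'\in\Gamma(B)$ we have
$$[\nabla_b-\partial_b,\nabla_{b'}-\partial_{b'}]=[\nabla_b,\nabla_{b'}]-\partial_{\nabla_bb'-\nabla_{b'}b}=\nabla_{[b,b']}-\partial_{[b,b']}.$$
So $b\mapsto\nabla_b-\partial_b$ and $\theta|_B$ are both realizations of the Lie pair $(B,0)$, and both satisfy (N). By the uniqueness in (a), applied to this pair,
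$$\theta_b=\nabla_b-\partial_b .$$
In particular $\theta^{k-1}$ vanishes on $B$ for $k\ge2$. The component of weight $k-1$ of $[\theta_b,\theta_a]=\theta_{[b,a]}$ is therefore
$$[\partial_b,\theta_a^{k}]=[\nabla_b,\theta_a^{k-1}]-\theta^{k-1}_{\operatorname{pr}_A[b,a]}.$$
Apply $\operatorname{ad}\partial_{b_1}\cdots\operatorname{ad}\partial_{b_k}$, and move $\operatorname{ad}\nabla_b$ to the left using (2). The left side gives $R_{k+1}(a;b,b_1,\dots,b_k)$, and the right side gives $(\partial^\nabla R_k)(a;b,b_1,\dots,b_k)$. ∎

This proves Theorem 2, and with it Theorem 1.

## 6. Relation to the original formulation

### The $L_\infty[1]$ brackets

To pass from an action to brackets, we use Voronov's theorem on derived brackets [15]:

> Let a graded Lie algebra be the direct sum, as a vector space, of a subalgebra $\mathfrak k$ and an abelian subalgebra $\mathfrak a$. Let $P$ be the projection onto $\mathfrak a$. If $D$ is a degree-one derivation with $D^2=0$ and $D\mathfrak k\subset\mathfrak k$, then the maps $\lambda_k(v_1,\dots,v_k)=P[\dots[Dv_1,v_2],\dots,v_k]$ make $\mathfrak a$ an $L_\infty[1]$ algebra.

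Apply it to $\Gamma(\Lambda^\bullet A^*)\otimes\mathcal V$, graded by form degree. Let $\mathfrak k$ be the part of weight at least $0$, and let $\mathfrak a=\Gamma(\Lambda^\bullet A^*\otimes B)$ be the part of weight $-1$. Let $D$ be the Chevalley–Eilenberg differential of the representation $a\mapsto[\theta_a,\cdot\,]$.

By (c), $\lambda_1$ is the Chevalley–Eilenberg differential of the Bott representation. For $k\ge2$, the definition of $R_k$ gives
$$\lambda_k(\xi_1\otimes b_1,\dots,\xi_k\otimes b_k)=(-1)^{k+|\xi_1|+\dots+|\xi_k|}\,\xi_1\wedge\dots\wedge\xi_k\wedge R_k(\,\cdot\,;b_1,\dots,b_k).$$
These brackets are $\Gamma(\Lambda^\bullet A^*)$-multilinear, as the definition in [1] requires.

The factor $(-1)^k$ can be absorbed into $R_k$, to match the bracket formula displayed in [1]. This leaves $R_2$ unchanged, and the recursion then holds with $\partial^\nabla$ carrying the Koszul sign $-1$ on $1$-forms of $A$.

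### The structure is the one constructed by PBW

This identification is not used in the proof. It shows that formula (6) produces the same action as [1, 2] for the same $j$ and $\nabla$.

Those papers transport left multiplication by $l$ through the PBW map to a coderivation $\delta_l$ of $\Gamma(\operatorname{Sym}B)$. The defining relations of the PBW map [2, Theorem 2.1] say that
$$\delta_l1=\bar l,\qquad \delta_{jb}(b^n)=b^{n+1}+\nabla_{jb}(b^n).$$
The dual action on $\mathcal O$ is given by $\langle\theta'_lf,u\rangle=\rho(l)\langle f,u\rangle-\langle f,\delta_lu\rangle$. The first relation shows that $\theta'$ is a realization. The second gives
$$\Big\langle\sum_iy^i(\theta'_{je_i}-\nabla_{je_i}+\partial_i)f,\ b^{n+1}\Big\rangle=(n+1)\big\langle(\theta'_{jb}-\nabla_{jb}+\partial_b)f,\ b^n\big\rangle=0$$
for all $f$, $b$ and $n\ge0$. This is (N), so $\theta'=\theta$ by Theorem 2(a).

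For torsion-free $\nabla$, the normalization imposed in Fedosov's iteration is also (N). So Theorem 2(a) also recovers the result of [3] that the PBW and Fedosov constructions coincide.
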